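\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bellis}{Theorem A}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\title{Bellis's subelliptic resolvent estimate\\ by three integrations by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellis used the Wick and Weyl calculi to bound the resolvent of $-h^2\Delta+V$, with $V$ complex, in an unbounded parabolic neighbourhood of the imaginary axis. We give a short elementary proof. The a priori estimate follows from three integrations by parts, with no quantization and no localization. The proof also covers a larger spectral region, all $h>0$, rougher potentials, and arbitrary smooth magnetic potentials.
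\end{abstract}

\section{Introduction}

Let $V=V_1+iV_2$ with $V_1,V_2$ real, and consider
\[
P=-h^2\Delta+V,\qquad D(P)=\{u\in L^2(\R^n):Pu\in L^2(\R^n)\},
\]
where $Pu$ is taken in the sense of distributions. We write $\langle u,v\rangle=\int u\bar v$ and $\|u\|^2=\langle u,u\rangle$. The operator norm of the Hessian of $f$ is denoted by $|f''|$.

\begin{bellis}[Bellis {\cite[Theorems 1 and 2]{B1}}]
Let $V\in C^\infty(\R^n)$ satisfy $V_1\ge0$, $\partial^\alpha V\in L^\infty$ for $|\alpha|\ge2$, and $|V_2|-T\le C_0|\nabla V_2|^2$ for some $T,C_0\ge0$. Then $P$ is the closure of its restriction to the Schwartz space $\mathcal S$. For every $K>1$ there are $h_0,A,M,C>0$ such that, if
\[
0<h<h_0,\qquad |z|\ge KT+Mh,\qquad \Re z\le Ah^{2/3}(|z|-T)^{1/3},
\]
then $\|(P-z)u\|\ge C^{-1}h^{2/3}(|z|-T)^{1/3}\|u\|$ for $u\in\mathcal S$, and $P-z$ is invertible with
\[
\|(P-z)^{-1}\|\le Ch^{-2/3}(|z|-T)^{-1/3}.
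\]
\end{bellis}

In \cite{B1} the operator has $h/2\pi$ in place of $h$. This only changes the constants.

\paragraph{Previous work.}
The proof in \cite{B1} builds on \cite{HSS}. It constructs a weight on phase space, uses its Wick quantization as a multiplier, and returns to the Weyl quantization by the Calder\'on--Vaillancourt theorem. A remaining microlocal error is removed by symbolic calculus and a sharp G{\aa}rding inequality. In \cite{B2} Bellis extended this method to the weaker hypothesis \eqref{hyp} below, and to magnetic potentials $a$ with $a'$ bounded and all higher derivatives $O(\langle x\rangle^{-1})$. These are the only proofs of the full Theorem A that I know.

Elementary proofs exist for related estimates. Wei \cite{W} and Coti Zelati and Gallay \cite{CG} treat purely imaginary potentials, on the circle and on bounded domains respectively. The argument of \cite{CG} tests the equation against a regularized sign of $V_2-\Im z$. It also needs a separate inequality on neighbourhoods of the level sets of $V_2$, which is verified there for Morse functions and for functions of finite type in one dimension. Arnaiz, Bony and Michel \cite{ABM} develop that method for homogeneous critical points, again in a compact setting. On $\R^n$, Malkov \cite{M} uses the FBI transform to obtain $O(h^{-1})$ bounds when $|V_2|\lesssim1+V_1$ and $\liminf_{|x|\to\infty}V_1>0$, under further nondegeneracy assumptions. These results do not contain Theorem A.

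\paragraph{What is new.}
The main contribution is the proof in Section 2. It replaces the phase space analysis of \cite{B1,B2} by one explicit function and one explicit vector field on $\R^n$, and it needs no study of level sets or critical points. It gives the following statement.

\begin{theorem}\label{main}
Let $0\le V_1\in L^\infty_{\rm loc}(\R^n)$ and $V_2\in C^2(\R^n;\R)$. Suppose that, for some $L,T,C_0\ge0$, we have $|V_2''|\le L$ and
\begin{equation}\label{hyp}
|V_2|-T\le C_0\,(V_1+|\nabla V_2|^2).
\end{equation}
Then $P$ is the closure of its restriction to $C_c^\infty(\R^n)$. For every $M>0$ there is $A=A(n,L,C_0,M)>0$ such that, if
\[
h>0,\qquad |z|\ge T+Mh,\qquad \Re z\le Ah^{2/3}(|z|-T)^{1/3},
\]
then $P-z:D(P)\to L^2$ is bijective and
\[
\|(P-z)u\|\ge Ah^{2/3}(|z|-T)^{1/3}\|u\|,\qquad u\in D(P).
\]
\end{theorem}

Under the hypotheses of Theorem A, $V$ grows at most quadratically, so $C_c^\infty\subset\mathcal S\subset D(P)$. Hence Theorem \ref{main} contains all of Theorem A. It also allows $K=1$, any $M>0$ and any $h>0$, and it uses no derivatives of $V_1$ and only two of $V_2$. Section 5 recovers the remaining theorem of \cite{B1} and the main theorem of \cite{B2}.

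Apart from calculus and basic Hilbert space theory, we use only interior elliptic regularity: if $E$ is a second order elliptic operator with smooth coefficients and $u,Eu\in L^2_{\rm loc}$, then $u\in H^2_{\rm loc}$. This is needed only to identify the domain.

\paragraph{The idea and its sources.}
Consider the model $H=-h^2\Delta+iW$ with $W=\sqrt y\,x_1$, and suppose that $Hu$ is small. Testing against $u$ shows that $\nabla u$ is small. Testing against $Wu$ then shows that $x_1u$ is small. This contradicts Heisenberg's inequality, which comes from integrating $\dv(x_1e_1)=1$ against $|u|^2$. We show that the same three steps work in general, once the multiplier and the vector field are divided by a suitable weight. A dilation turns the model into $h^{2/3}y^{1/3}(-\Delta+ix_1)$, so the order of the bound in Proposition \ref{key} below is optimal.

Multipliers of the form $\Im V/(\text{weight})$ are used by Almog and Helffer \cite{AH} and by Krej\v ci\v r\'\i k, Raymond, Royer and Siegl \cite{KRRS}. Our first two steps parallel those in \cite{CG}. Weights built from $|W|+|\nabla W|^2$ are familiar from the localization procedure of Beals and Fefferman \cite{BF}.

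\section{The a priori estimate}

We absorb $z$ into the potential, so that $U+iW$ below will be $V-z$.

\begin{proposition}\label{key}
Given $n$, $L\ge0$ and $M>0$, there is $c=c(n,L,M)\in(0,1)$ with the following property. Let $h>0$, $y\ge Mh$ and $\mu=h^{2/3}y^{1/3}$. Let $U\in L^\infty_{\rm loc}(\R^n)$ and $W\in C^2(\R^n)$ be real, with
\begin{equation}\label{ass}
|W''|\le L,\qquad U\ge-c\mu,\qquad |U|+|W|+|\nabla W|^2\ge y.
\end{equation}
Then $H=-h^2\Delta+U+iW$ satisfies $\|Hu\|\ge c\mu\|u\|$ for all $u\in C_c^\infty(\R^n)$.
\end{proposition}

\begin{proof}
Put $B=2(n+2)L+4$ and
\[
\rho=\bigl(y+|W|+|\nabla W|^2\bigr)^{1/2},\qquad
\Phi=\frac{\sqrt y\,W}{\rho},\qquad
F=\frac{W\,\nabla W}{\rho^2}.
\]
These are locally Lipschitz, which suffices for the integrations by parts below. Pointwise statements are meant almost everywhere.

\medskip\noindent\emph{Pointwise bounds.}
Each of $\sqrt y$, $|W|^{1/2}$ and $|\nabla W|$ is at most $\rho$. Differentiating $\rho^2$ gives $2\rho|\nabla\rho|\le(1+2L)|\nabla W|$, so $|\nabla\rho|\le L+\frac12$. Since $\nabla\Phi=\sqrt y\,(\nabla W/\rho-W\nabla\rho/\rho^2)$, we have
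\begin{equation}\label{pt}
\Phi^2\le W\Phi,\qquad |\nabla\Phi|\le B\sqrt y,\qquad |F|\le|\Phi|/\sqrt y.
\end{equation}
Next,
\[
\dv F=\frac{|\nabla W|^2}{\rho^2}+\frac{W}{\rho^2}\Bigl(\Delta W-\frac{2\nabla W\cdot\nabla\rho}{\rho}\Bigr),
\]
and the bracket has modulus at most $nL+2L+1=B/2-1$. The last hypothesis in \eqref{ass} gives $\rho^2\le|U|+2|W|+2|\nabla W|^2$. Dividing this by $\rho^2$, we obtain
\begin{equation}\label{div}
1\le2\dv F+\frac{|U|+B|W|}{\rho^2}\le2\dv F+\frac{|U|+B|\Phi|}{y}.
\end{equation}

Now suppose that $u\in C_c^\infty$, $\|u\|=1$ and $\|Hu\|\le c\mu$, where $0<c<1$. We show that this is impossible for small $c$. Note that $h\sqrt y=\mu^{3/2}$ and $\mu/y\le M^{-2/3}$.

\medskip\noindent\emph{Step 1: test against $u$.}
Since $|U|\le U+2c\mu$,
\begin{equation}\label{one}
\|h\nabla u\|^2+\int|U||u|^2\le\Re\langle Hu,u\rangle+2c\mu\le3c\mu.
\end{equation}

\noindent\emph{Step 2: test against $\Phi u$.}
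By \eqref{pt} and \eqref{one},
\begin{align*}
\|\Phi u\|^2\le\int W\Phi|u|^2
&=\Im\langle Hu,\Phi u\rangle-h\Im\int\bar u\,\nabla\Phi\cdot h\nabla u\\
&\le c\mu\|\Phi u\|+B\sqrt{3c}\,\mu^2.
\end{align*}
Young's inequality gives $\|\Phi u\|^2\le(c^2+2B\sqrt{3c})\mu^2$. As $c<1$ and $B\ge4$, it follows that
\begin{equation}\label{two}
\|\Phi u\|\le Bc^{1/4}\mu.
\end{equation}

\noindent\emph{Step 3: integrate \eqref{div} against $|u|^2$.}
We have $\int|u|^2\dv F=-2\Re\int\bar u\,F\cdot\nabla u$. Hence, by \eqref{pt}, \eqref{one} and \eqref{two},
\begin{align*}
1&\le\frac{4\|\Phi u\|\,\|h\nabla u\|}{h\sqrt y}+\frac1y\Bigl(\int|U||u|^2+B\|\Phi u\|\Bigr)\\
&\le4\sqrt3\,Bc^{3/4}+M^{-2/3}\bigl(3c+B^2c^{1/4}\bigr).
\end{align*}
This is false for small $c$, for instance for $c=\bigl(3B^2(1+M^{-2/3})\bigr)^{-4}$.
\end{proof}

\section{The domain and the inverse}

The following lemma is classical; see Kato \cite{K} for much more singular potentials. We include a proof for completeness.

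\begin{lemma}\label{dom}
Let $U,W\in L^\infty_{\rm loc}(\R^n)$ be real, with $U$ bounded below. Then $H=-h^2\Delta+U+iW$, with domain $D=\{u\in L^2:Hu\in L^2\}$, is the closure of its restriction to $C_c^\infty$. If $\|Hu\|\ge m\|u\|$ on $C_c^\infty$ for some $m>0$, then the same holds on $D$, and $H:D\to L^2$ is bijective.
\end{lemma}

\begin{proof}
The operator is closed because $H$ is continuous from $L^2$ to distributions. Let $u\in D$. Then $\Delta u\in L^2_{\rm loc}$, so $u\in H^2_{\rm loc}$. Fix a real $\chi\in C_c^\infty$ equal to $1$ near $0$, and put $\chi_R(x)=\chi(x/R)$. Integration by parts gives
\[
\|h\nabla(\chi_Ru)\|^2=\Re\langle Hu,\chi_R^2u\rangle-\int U\chi_R^2|u|^2+h^2\|u\nabla\chi_R\|^2.
\]
The right side is bounded above as $R\to\infty$, so $h\nabla u\in L^2$. Therefore $\chi_Ru\to u$ and
\[
H(\chi_Ru)=\chi_RHu-2h\nabla\chi_R\cdot h\nabla u-h^2(\Delta\chi_R)u\longrightarrow Hu
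\]
in $L^2$. Each $\chi_Ru$ is a compactly supported $H^2$ function, so its mollifications converge to it in the graph norm. This proves the first assertion.

The lower bound now extends to $D$, so $H$ is injective with closed range. If $v$ is orthogonal to the range, then $\int(H\varphi)\bar v=0$ for all $\varphi\in C_c^\infty$. This says that $H\bar v=0$ as a distribution. Thus $\bar v\in D$, and $v=0$ by injectivity.
\end{proof}

\section{Proof of Theorem \ref{main}}

The assertion about the closure is Lemma \ref{dom}. Fix $0<\kappa\le1/(2C_0+4)$, let $c=c(n,L,\kappa M)$ be given by Proposition \ref{key}, and set $A=\min(\kappa M^{2/3},c\kappa^{1/3})$. For $h$ and $z$ as in the theorem, put
\[
U=V_1-\Re z,\qquad W=V_2-\Im z,\qquad s=|z|-T,\qquad y=\kappa s,\qquad \mu=h^{2/3}y^{1/3}.
\]
Since $s\ge Mh$, we have $y\ge\kappa Mh$ and
\[
\Re z\le Ah^{2/3}s^{1/3}\le\min(y,c\mu).
\]
Hence $U\ge-c\mu$ and $V_1\le|U|+y$. By the triangle inequality and \eqref{hyp},
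\begin{align*}
s\le|V-z|+|V|-T
&\le|U|+|W|+(1+C_0)V_1+C_0|\nabla W|^2\\
&\le(C_0+2)\bigl(|U|+|W|+|\nabla W|^2\bigr)+s/2.
\end{align*}
Thus $|U|+|W|+|\nabla W|^2\ge y$, and \eqref{ass} holds. Proposition \ref{key} and Lemma \ref{dom}, applied to $H=P-z$, show that $P-z$ is bijective and that
\[
\|(P-z)u\|\ge c\mu\|u\|\ge Ah^{2/3}s^{1/3}\|u\|
\]
for all $u\in D(P)$. \qed

\section{Two variants}

\paragraph{Bounded spectral parameter.}
Let $\ell,R>0$, and assume \eqref{hyp} only on the set where $|\nabla V_2|\le\ell$. Then Theorem \ref{main} remains true for $|z|-T\le R$, with $A$ depending also on $\ell$ and $R$. Indeed, in Section 4 choose $\kappa\le\ell^2/R$ as well. At points where $|\nabla V_2|\le\ell$ the verification of \eqref{ass} is unchanged, and elsewhere $|\nabla W|^2>\ell^2\ge y$. This gives \cite[Theorem 3]{B1}. (The hypothesis of that theorem is to be read with $|V_2|$, as in the discussion preceding it.)

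\paragraph{Magnetic fields.}
Let $a\in C^\infty(\R^n;\R^n)$ be arbitrary. Then Theorem \ref{main} holds for $(-ih\nabla-a)^2+V$ with the same constant $A$. To see this, replace $h\nabla u$ by $\nabla_au=h\nabla u-iau$ in Sections 2 and 3. The computations there use only the identities
\begin{gather*}
\langle(-ih\nabla-a)^2u,v\rangle=\langle\nabla_au,\nabla_av\rangle\quad\text{for compactly supported }v,\\
\nabla_a(fu)=f\nabla_au+hu\nabla f,\qquad h\nabla|u|^2=2\Re(\bar u\,\nabla_au),
\end{gather*}
and these hold for every real $a$. In the last step of Lemma \ref{dom}, $\bar v$ now lies in the kernel of the operator with $-a$ in place of $a$. That operator satisfies the same lower bound, so again $v=0$. This gives the main theorem of \cite{B2} with no bounds on the derivatives of $a$.

\begin{thebibliography}{99}

\bibitem{AH} Y. Almog and B. Helffer, \emph{On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent}, Comm. Partial Differential Equations 40 (2015); arXiv:1410.5122.

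\bibitem{ABM} V. Arnaiz, J.-F. Bony and L. Michel, \emph{Semiclassical Schr\"odinger operators with purely imaginary potential}, arXiv:2607.07301 (2026).

\bibitem{BF} R. Beals and C. Fefferman, \emph{On local solvability of linear partial differential equations}, Ann. of Math. 97 (1973), 482--498.

\bibitem{B1} B. Bellis, \emph{Subelliptic resolvent estimates for non-self-adjoint semiclassical Schr\"odinger operators}, J. Spectr. Theory 9 (2019), 171--194. Theorem numbers refer to arXiv:1609.00436.

\bibitem{B2} B. Bellis, \emph{Resolvent estimates for non-self-adjoint magnetic Schr\"odinger operators}, arXiv:1805.01932 (2018).

\bibitem{CG} M. Coti Zelati and Th. Gallay, \emph{Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows}, J. London Math. Soc. 108 (2023); arXiv:2108.11192.

\bibitem{HSS} F. H\'erau, J. Sj\"ostrand and C. Stolk, \emph{Semiclassical analysis for the Kramers--Fokker--Planck equation}, Comm. Partial Differential Equations 30 (2005), 689--760.

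\bibitem{K} T. Kato, \emph{On some Schr\"odinger operators with a singular complex potential}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 105--114.

\bibitem{KRRS} D. Krej\v ci\v r\'\i k, N. Raymond, J. Royer and P. Siegl, \emph{Non-accretive Schr\"odinger operators and exponential decay of their eigenfunctions}, Israel J. Math. 221 (2017), 779--802.

\bibitem{M} S. Malkov, \emph{Harmonic approximation and resolvent estimates for semiclassical non-self-adjoint operators}, arXiv:2601.17643 (2026).

\bibitem{W} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. 64 (2021); arXiv:1811.11904.

\end{thebibliography}
\end{document}
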